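\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\allowdisplaybreaks
\title[Sharp threshold for multiple-speed wave equations]
{The sharp amplitude threshold for systems of multiple-speed wave equations violating the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L52, 35L71; Secondary 35B44}
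\maketitle

\begin{abstract}
We consider systems of semilinear wave equations in three space dimensions whose distinct speeds differ by at least $\gamma$. Under a weak null condition on each group of components with a common speed, and with no condition on the other interactions, we prove global existence for data of size up to a constant multiple of $1/\log(2/\gamma)$. This order is optimal. We also identify the exact constant up to which the global estimates hold: it is the lifespan of an explicit system of ordinary differential equations. For a class of coercive nonlinear terms, solutions blow up beyond it.

For the three-component system of Hidano, Yokoyama and Zha, this gives the sharp form of their smallness assumption as the two speeds merge. Moreover, three of their six structural assumptions can be dropped, and the other three are necessary for their estimates.

The proof combines the energy method of Klainerman and Sideris with integration along rays and a space-time $L^2$ estimate for free waves near cones.
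\end{abstract}

\section{Introduction}
We ask how large the data may be for the system of semilinear wave equations
\begin{equation}\label{eq}
\partial_t^2u_i-c_i^2\Delta u_i=F_i(u_1',\dots,u_m'),\quad t>0,\ x\in\R^3,\ i=1,\dots,m,
\end{equation}
to have a global solution. Here $u_j':=(\partial_tu_j,c_j\nabla u_j)$, the unknowns are real, and the initial condition is
\begin{equation}\label{data}
(u_i(0),\partial_tu_i(0))=\ve(f_i,g_i),\quad f_i,g_i\in C_0^\infty(\R^3),\ \ve>0.
\end{equation}
The speeds lie in a fixed interval $[\Lambda^{-1},\Lambda]$. For given speeds the factor $c_j$ in $u_j'$ is immaterial; it allows us to vary the speeds without destroying null conditions. We assume that $F$ is smooth and
\[
F_i(p)=\sum_{j,k}B_i^{jk}(p_j,p_k)+O(|p|^3),\quad p=(p_1,\dots,p_m)\to0,
\]
with bilinear forms $B_i^{jk}$ on $\R^4$ such that $B_i^{jk}(p_j,p_k)=B_i^{kj}(p_k,p_j)$. We set
\[
q_i^{jk}(\omega):=\tfrac12B_i^{jk}(\hat\omega,\hat\omega),\quad \hat\omega:=(1,-\omega),\ \omega\in S^2.
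\]
A maximal set of indices with a common speed is called a {\it block}. The partition into blocks is always kept fixed, and the gap between the speeds is
\[
\gamma:=\min\bigl(\{|c_i-c_j|:c_i\ne c_j\}\cup\{1\}\bigr).
\]

We begin with what is known for a single speed. Small solutions exist up to a time $e^{\theta/\ve}$ \cite{JK}, and they may blow up afterwards \cite{John81}. John \cite{John87} and H\"ormander \cite{Hor} expressed an admissible constant $\theta$ through the radiation field of the data. Solutions are global under the null condition $q_i^{jk}\equiv0$, by Christodoulou \cite{Ch} and Klainerman \cite{Kl}. Following the introduction of the weak null condition by Lindblad and Rodnianski \cite{LR}, wider sufficient conditions were found by Alinhac \cite{Al06}, Katayama \cite{Ka12}, Katayama, Matoba and Sunagawa \cite{KMS}, and Keir \cite{Keir18}, \cite{Keir19}.

For several speeds, Yokoyama \cite{Y} and Sideris and Tu \cite{ST} proved global existence when $q_i^{jk}\equiv0$ for all $i,j,k$ in a common block, and Katayama \cite{Ka13} studied the asymptotic behavior of these solutions. Pusateri and Shatah \cite{PS} treated some systems violating this condition. The work closest to ours is that of Hidano, Yokoyama and Zha \cite{HYZ}, who considered the case
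\begin{equation}\label{three}
m=3,\quad c_1=c_2=1,\quad c_3=c_0\ne1.
\end{equation}
In our notation, their first three structural assumptions read
\begin{equation}\label{H}
q_1^{11}\equiv0,\qquad q_2^{11}\equiv q_2^{12}\equiv q_2^{22}\equiv0,\qquad q_3^{33}\equiv0,
\end{equation}
and the other three read
\begin{equation}\label{extra}
B_2^{13}=0,\qquad B_3^{13}=0,\qquad q_3^{11}\equiv q_3^{12}\equiv0.
\end{equation}
They obtained global solutions for $\ve$ below a number depending on $c_0$, and asked how far (\ref{H})--(\ref{extra}) can be relaxed. Recent sharp results for radial solutions of other multiple-speed systems can be found in \cite{KM} and \cite{DLW}.

In all these works the speeds are fixed. The proofs of global existence in \cite{ST} and \cite{HYZ} rest on the inequality $|c_it-r|+|c_jt-r|\geq\gamma t$, and so their constants contain negative powers of $\gamma$. To our knowledge, the true dependence of the admissible amplitude on $\gamma$ has not been determined. Our main purpose is to determine it, together with its leading constant.

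We follow the notation of \cite{HYZ}. Let $Z_1,\dots,Z_7$ be the vector fields $\partial_1,\partial_2,\partial_3$, $\Omega_{jk}=x_j\partial_k-x_k\partial_j$ $(j<k)$ and $S=t\partial_t+x\cdot\nabla$. With $\|\cdot\|$ denoting the norm of $L^2(\R^3)$, put
\[
N_n(u_i(t))^2:=\sum_{|a|\leq n-1}\|(\partial_t,c_i\nabla)Z^au_i(t)\|^2,\quad
N_n(u(t))^2:=\sum_iN_n(u_i(t))^2.
\]
We always normalize the data by
\[
\|(f,g)\|_D:=\sum_i\Bigl(\sum_{1\leq|a|\leq4}\|\jb x^{|a|-1}\partial_x^af_i\|+\sum_{|a|\leq3}\|\jb x^{|a|}\partial_x^ag_i\|\Bigr)\leq1.
\]

For a block $I$, let $Q_\omega(y):=(\sum_{j,k\in I}q_i^{jk}(\omega)y_jy_k)_{i\in I}$ for $y\in\R^I$. Let $dQ_\omega$ be its Jacobian matrix and $\Phi_{\omega,s}$ its flow. Our structural assumption concerns each block separately.

\begin{itemize}
\item[(W)] There is $K\geq1$ such that, for every block, every $\omega\in S^2$ and every $s\geq0$, the map $\Phi_{\omega,s}$ is defined on $\{|y|\leq1\}$, and some invertible real matrix $P=P_{\omega,s}$ satisfies
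\[
|P|,\,|P^{-1}|\leq Ke^{Ks},\qquad |P\,dQ_\omega(\Phi_{\omega,s'}(y))P^{-1}|\leq K
\]
for $0\leq s'\leq s$ and $|y|\leq1$.
\end{itemize}
This holds if each block satisfies the null condition, Alinhac's condition \cite{Al06} or the condition of \cite{KMS}. It also holds under (\ref{three})--(\ref{H}). See Remark \ref{examples}.

\begin{theorem}\label{thm1}
Suppose {\rm (W)}. There are $\ve_0,C>0$, depending only on $F$, $\Lambda$ and the partition into blocks, such that for
\begin{equation}\label{size}
\ve\leq\frac{\ve_0}{\log(2/\gamma)}
\end{equation}
the problem {\rm (\ref{eq})--(\ref{data})} has a unique global smooth solution, and
\begin{equation}\label{growth}
N_4(u(t))\leq C\ve(1+t)^{C\ve}.
\end{equation}
If $q_i^{jk}\equiv0$ for all $j,k$ in the block of $i$, then $N_4(u_i(t))\leq C\ve$, and each $Z^au_i$ with $|a|\leq3$ approaches a free wave of speed $c_i$ in the energy norm as $t\to\infty$.
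\end{theorem}

To find the exact threshold, consider a sequence of amplitudes $\ve\to0$ and of speeds such that
\begin{equation}\label{seq}
c_i\to\bar c_i,\qquad \ve\log\frac1{|c_i-c_j|}\to\tau_{ij}\in[0,\infty],
\end{equation}
where $\tau_{ij}=\infty$ within a block. Every sequence with $\ve\to0$ has such a subsequence. We associate with it the ordinary differential equations
\begin{equation}\label{ode}
\begin{cases}
\displaystyle\partial_\tau Y_i=\frac1{\bar c_i}\sum_{j,k:\ \tau<\min\{\tau_{ij},\tau_{ik}\}}q_i^{jk}(\omega)Y_jY_k,\\[3mm]
\displaystyle Y_i(0,\sigma,\omega)=\frac1{4\pi}\bigl(\bar c_i\,\partial_\sigma^2{\mathcal R}f_i-\partial_\sigma{\mathcal R}g_i\bigr)(\sigma,\omega),
\end{cases}
\end{equation}
where $(\sigma,\omega)\in\R\times S^2$ and ${\mathcal R}f(\sigma,\omega)=\int_{x\cdot\omega=\sigma}f\,dS$. Here $\tau$ stands for $\ve\log t$, and each interaction is switched off when the waves involved in it separate. Let $\cD$ be any nonempty set of normalized data, for example a single pair or the whole unit ball. Let $\tau_*\in(0,\infty]$ be the supremum of all $\tau$ such that the solutions of (\ref{ode}) exist on $[0,\tau]$ and are bounded there, uniformly in $\sigma$, $\omega$ and $(f,g)\in\cD$.

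\begin{theorem}\label{thm2}
Suppose {\rm (W)} and {\rm (\ref{seq})}, with $\tau_{ij}<\infty$ for $i,j$ in different blocks.

{\rm (i)} If $\tau_*=\infty$, then the conclusions of Theorem {\rm \ref{thm1}} hold for all sufficiently small $\ve$ in the sequence and all $(f,g)\in\cD$, with $C$ independent of $\ve$ and $(f,g)$.

{\rm (ii)} If $\tau_*<\infty$ and $0<\tau<\tau_*$, then the solutions exist up to the time $e^{\tau/\ve}$ for small $\ve$, and
\[
\liminf_{\ve\to0}\ \sup_{(f,g)\in\cD}\ve^{-1}N_3(u(e^{\tau/\ve}))\geq\frac1{C(\tau_*-\tau)}
\]
with $C$ independent of $\tau$. In particular, {\rm (\ref{growth})} fails along the sequence for every choice of the constant.
\end{theorem}

Let us return to (\ref{three}). Denote by $\tau_0=\tau_0(\cD)$ the value of $\tau_*$ when all $\bar c_i=1$ and all $\tau_{ij}=\infty$, so that no term of (\ref{ode}) is switched off. Let $\ve_*(c_0)$ be the supremum of all $\ve_1$ such that the solution is global whenever $\ve<\ve_1$ and $(f,g)\in\cD$. No bound on the solution is required in this definition.

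\begin{theorem}\label{thm3}
Suppose {\rm (\ref{three})} and {\rm (\ref{H})}. Then
\[
\liminf_{c_0\to1}\ \ve_*(c_0)\log\frac1{|c_0-1|}\geq\tau_0.
\]
If, in addition, there are $\mu_2,\mu_3\in\R$ such that
\begin{equation}\label{coercive}
\mu_2F_2+\mu_3F_3\geq(\partial_tu_2)^2+(\partial_tu_3)^2
\end{equation}
for all values of the arguments, then
\[
\lim_{c_0\to1}\ve_*(c_0)\log\frac1{|c_0-1|}=\tau_0.
\]
\end{theorem}

The last theorem shows that (\ref{H}) is exactly what the estimates require. Statement (c) is a weakened form of the conclusion of \cite[Theorem 1.1]{HYZ}.

\begin{theorem}\label{thm4}
Suppose {\rm (\ref{three})} with $c_0$ fixed. The following are equivalent.

{\rm (a)} The condition {\rm (\ref{H})} holds.

{\rm (b)} There is $C$ such that, for small $\ve$, all solutions are global and satisfy
$N_4(u_1(t))\leq C\ve(1+t)^{C\ve}$ and $N_4(u_2(t))+N_4(u_3(t))\leq C\ve$.

{\rm (c)} There is $C$ such that, for small $\ve$, all solutions are global and satisfy
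$N_4(u(t))\leq C\ve(1+t)^{1/12}$ and $N_3(u_2(t))+N_3(u_3(t))\leq C\ve$.
\end{theorem}

\begin{remark}
Take $F_2=(\partial_tu_3)^2$, $F_3=(\partial_tu_2)^2$ and any $F_1$ with $q_1^{11}\equiv0$. Then (\ref{H}), (\ref{extra}) and (\ref{coercive}) all hold. Since $\partial_\tau(Y_2+Y_3)\geq(Y_2+Y_3)^2/4$ when no term is switched off, we have $\tau_0<\infty$ for the unit ball. Hence the order in (\ref{size}) is optimal even within the class of \cite{HYZ}. The growth in (\ref{growth}) does occur, for instance for $F_1=(\partial_tu_1)(\partial_tu_2)$ and $F_2=F_3=0$; see \cite{Ka12} and \cite[Section 1]{KMS}.
\end{remark}

\begin{remark}
It is asked in \cite{HYZ} whether small solutions are global when the subsystem for $(u_1,u_2)$ satisfies Alinhac's condition and the subsystem for $(u_2,u_3)$ satisfies the null condition. These assumptions imply (W), so the answer is yes.
\end{remark}

\begin{remark}
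Two points are left open. Without (\ref{coercive}), we show that (\ref{growth}) fails above the threshold, but not that the solution blows up. When $\tau_0=\infty$, we show that $\ve_*(c_0)\log(1/|c_0-1|)\to\infty$, but we do not determine the rate.
\end{remark}

The logarithm has a simple origin. Waves of different speeds travel together until $t\approx1/\gamma$, whereas a resonant interaction needs a time $e^{\tau/\ve}$ to become effective. Up to such times we compare the solution with (\ref{ode}) by integrating along rays, in the tradition of \cite{John87}, \cite{Hor} and \cite{KMS}.

At later times, the difficulty is a term such as $(\partial u_1)(\partial Z^au_3)$ of the highest order in the equation for $u_3$. Its first factor decays more slowly than $1/t$, and its second has no derivative to spare. Such terms are excluded in \cite{HYZ} by (\ref{extra}). We gain a power of $t$ for them from the fact that a light ray spends little time near a cone of another speed. The estimate is reduced to integrals over rays by the familiar decomposition into angular sectors of frequency. It takes over the roles played in \cite{HYZ} by the ghost weight of Alinhac \cite{Al01} and by the estimate of Keel, Smith and Sogge \cite{KSS}. It also allows us to insert the matrices $P$ into the energy as Fourier multipliers. They act like the level-dependent weights of Keir \cite{Keir18}.

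Section \ref{sec2} collects known inequalities and the consequences of (W). In Section \ref{sec3} we bound the weighted norms of second derivatives and derive the equations along rays. The space-time estimate is proved in Section \ref{sec4} and is used for the energy estimate in Section \ref{sec5}. The last two sections contain the proofs of the theorems.

\section{Preliminaries}\label{sec2}
We write $r=|x|$, $\omega=x/r$, $\partial=(\partial_t,\nabla)$, $\Box_c=\partial_t^2-c^2\Delta$ and $(Z^au_j)'=(\partial_t,c_j\nabla)Z^au_j$. The norm of $L^p(S^2)$ at fixed $t$ and $r$ is $\|\cdot\|_{L^p_\omega}$, and $\|\cdot\|_{\rm Lip}$ is the sum of the supremum norm and the Lipschitz constant. Unless stated otherwise, constants are independent of $\ve$, of the speeds and of the normalized data.

We use the standard local theory. There is a unique smooth local solution, its support spreads with speed at most $\max c_i$, and it can be continued as long as $\partial u$ stays bounded.

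\begin{lemma}\label{leibniz}
For $|a|\leq3$ we have
\begin{align}\label{comm}
\Box_{c_i}Z^au_i={}&\lambda_a\sum_{j,k}B_i^{jk}(u_j',(Z^au_k)')\\
&+\sum_{j,k}\sum_{b,d}\tilde B_i^{jk}((Z^bu_j)',(Z^du_k)')+R_i^a.\nonumber
\end{align}
Here $\lambda_0=1$, and $\lambda_a=2$ for $a\ne0$. The sum is over $|b|\leq|d|<|a|$ with $|b|+|d|\leq|a|$, so that $|b|\leq1$. The bilinear forms $\tilde B_i^{jk}$ depend on $a,b,d$, and $\tilde B_i^{jk}(\hat\omega,\hat\omega)\equiv0$ if $q_i^{jk}\equiv0$. Wherever $|\partial u|\leq C$,
\[
|R_i^a|\leq C\sum_{|b|\leq1}|\partial Z^bu|^2\sum_{|d|\leq|a|}|\partial Z^du|.
\]
\end{lemma}
\begin{proof}
We have $\Box_cS=(S+2)\Box_c$, and the other fields commute with $\Box_c$. The commutator of $Z_l$ with $(\partial_t,c\nabla)$ acts on $\R^4$ as a multiple of the identity or as an infinitesimal spatial rotation. These actions do not depend on $c$, and they preserve the class of forms vanishing on all pairs $(\hat\omega,\hat\omega)$. The lemma now follows from the Leibniz and chain rules, since at most one factor in each product carries two or more fields.
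\end{proof}

For a function $v$ associated with the speed $c$, let $M_2(v):=\|\jb{ct-r}\partial\nabla v\|$.

\begin{lemma}
Let $c\in[\Lambda^{-1},\Lambda]$, and let $v$ be smooth with compact support in $x$. Then
\begin{align}
&M_2(v)\leq C\bigl(N_2(v)+t\|\Box_cv\|\bigr),\label{KS}\\
&r^{1/2}\|v\|_{L^4_\omega}\leq C\|\nabla v\|,\qquad \jb r|\partial v|\leq CN_3(v),\label{sob}\\
&\bigl(r\jb{ct-r}^{1/2}+\jb r^{1/2}\jb{ct-r}\bigr)|\partial v|\leq C\Bigl(N_3(v)+\sum_{|a|\leq1}M_2(Z^av)\Bigr).\label{wsob}
\end{align}
\end{lemma}
The first inequality is due to Klainerman and Sideris \cite{KS}. For the others, see \cite{Si} and \cite[Lemmas 2.4--2.6]{HYZ}, combined with the embedding $W^{1,4}(S^2)\subset L^\infty(S^2)$. The constants are uniform in $c$, because the substitution $t\mapsto ct$ preserves the fields $Z_l$.

Next we fix a block and set
\[
\cO_\omega(\eta,s):=\{\Phi_{\omega,s'}(y):0\leq s'\leq s,\ |y|\leq\eta\}.
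\]
Since $\Phi_{\omega,s}(\eta y)=\eta\Phi_{\omega,\eta s}(y)$, under (W) the flow is defined for all $y$ and all $s\geq0$.

\begin{lemma}\label{flow}
Suppose {\rm (W)}. There is $K_1$ such that the following hold for all $\eta>0$ and $s\geq0$, with $\kappa=K_1e^{K_1\eta s}$.

{\rm (i)} We have $|z|\leq\kappa\eta$ on $\cO_\omega(\eta,s)$. For any continuous curve $z:[0,s]\to\cO_\omega(\eta,s)$, the propagator of $\dot\zeta=dQ_\omega(z)\zeta$ between any two points of $[0,s]$ has norm at most $\kappa$.

{\rm (ii)} If $\dot z=Q_\omega(z)+\rho$ on $[0,s]$ and
\[
|z(0)|+K_1\int_0^se^{K_1\eta s'}|\rho(s')|\,ds'<\eta,
\]
then $z(s)\in\cO_\omega(\eta,s)$.

{\rm (iii)} There is a function $H$ on $S^2$, with values in the real positive definite symmetric matrices, such that $|H^{-1}|$, $\|H\|_{\rm Lip}$ and $\|H^{1/2}\|_{\rm Lip}$ are at most $\kappa$, and
\[
\zeta\cdot H(\omega)\,dQ_\omega(z)\zeta\leq2K\eta\ \zeta\cdot H(\omega)\zeta,\quad z\in\cO_\omega(\eta,s),\ \zeta\in\R^I.
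\]
\end{lemma}
\begin{proof}
By scaling we may take $\eta=1$. Gronwall's inequality for $|P_{\omega,s}\zeta|$ bounds the propagator, in either direction, by $K^2e^{3Ks}$. Since $Q_\omega(z)=\frac12dQ_\omega(z)z$, the same argument bounds the trajectories. This proves (i).

For (ii) we use the nonlinear variation of constants. Let $y$ solve
\[
\dot y=(d\Phi_{\omega,s'}(y))^{-1}\rho(s'),\quad y(0)=z(0).
\]
By (i) and the hypothesis, $y$ stays in the unit ball on $[0,s]$. The curve $\Phi_{\omega,s'}(y(s'))$ solves the same initial value problem as $z$, and hence equals $z$.

For (iii), note that $\nabla_\omega\Phi_{\omega,s'}(y)$ solves the linearized equation with zero data and a source $O(|\Phi_{\omega,s'}(y)|^2)$. By (i), the map $\omega\mapsto dQ_\omega(\Phi_{\omega,s'}(y))$ has Lipschitz constant at most $Ce^{Cs}$ for $s'\leq s$ and $|y|\leq1$. Therefore, with a larger $C$,
\[
|P_{\omega',s}\,dQ_\omega(z)P_{\omega',s}^{-1}|\leq2K\quad\text{if }z\in\cO_\omega(1,s),\ |\omega-\omega'|\leq C^{-1}e^{-Cs}.
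\]
Cover $S^2$ by caps of this radius with centers $\omega_l$ and bounded overlap. Take a subordinate partition of unity with $\|\chi_l\|_{\rm Lip}\leq Ce^{Cs}$. Then $H=\sum_l\chi_lP_{\omega_l,s}^TP_{\omega_l,s}$ has the required properties. For the square root we use
\[
|H(\omega)^{1/2}-H(\omega')^{1/2}|\leq\tfrac12\sup|H^{-1}|^{1/2}\,|H(\omega)-H(\omega')|.\qedhere
\]
\end{proof}

\begin{remark}\label{examples}
If the trajectories starting in the unit ball are uniformly bounded, as under the null condition or the condition of \cite{KMS}, then (W) holds with $P={\rm Id}$.

Alinhac's condition (see \cite[Condition 1.1]{Ka12}) implies that
\[
Q_\omega(y)=\Gamma_\omega(y,L_\omega y),\qquad L_\omega Q_\omega(y)=0,
\]
with uniformly bounded linear maps $L_\omega$ and bilinear maps $\Gamma_\omega$. Then $L_\omega y$ is conserved by the flow. Thus $|L_\omega z|\leq C$ and $|z|\leq e^{C_1s}$ on $\cO_\omega(1,s)$. For $P=({\rm Id}+e^{2C_1s}L_\omega^TL_\omega)^{1/2}$ we obtain
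\[
|P\,dQ_\omega(z)\zeta|=|dQ_\omega(z)\zeta|\leq C\bigl(|\zeta|+e^{C_1s}|L_\omega\zeta|\bigr)\leq C|P\zeta|,
\]
which gives (W). Under (\ref{three})--(\ref{H}), the block $\{1,2\}$ is of this type with $L_\omega y=y_2$, and $Q_\omega=0$ on the block $\{3\}$.
\end{remark}

\section{Bound for $M_4$ and equations along rays}\label{sec3}
Neither (W) nor a lower bound for $\gamma$ is used in this section. For a local solution we write $N_n=N_n(u(t))$ and
\[
M_4:=\sum_i\sum_{|a|\leq2}M_2(Z^au_i),\qquad X(t):=N_4+M_4.
\]
The function $X$ is continuous, and $X(0)\leq C\ve$. We work at times when $X(t)\leq\jb t^{1/2}$. By (\ref{wsob}),
\begin{equation}\label{decay}
|\partial Z^bu_i|\leq CX\jb{t+r}^{-1}\min\{\jb r,\jb{c_it-r}\}^{-1/2},\quad|b|\leq1.
\end{equation}
Hence, by Lemma \ref{leibniz},
\begin{equation}\label{source}
\|\Box_{c_i}Z^au_i\|\leq C\jb t^{-1}XN_4,\qquad\|R_i^a\|\leq C\jb t^{-2}X^3,\quad|a|\leq3.
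\end{equation}

The next proposition follows the arguments of \cite{KS} and \cite[Section 3]{HYZ}.

\begin{proposition}\label{almost}
We have
\begin{equation}\label{XN}
X\leq C\bigl(N_4+N_4^2+\jb t^{-1/2}X^2\bigr).
\end{equation}
Moreover, there are $\theta,A_0>0$ such that, for small $\ve$, the solution exists and satisfies $X\leq A_0\ve$ on $[0,e^{\theta/\ve}]$.
\end{proposition}
\begin{proof}
By (\ref{KS}), we have to bound $t\|\,|\partial Z^bu_j||\partial Z^du_k|\,\|$ for $|b|\leq1$ and $|d|\leq2$. By (\ref{sob}), the region $r\geq t/(2\Lambda)$ contributes at most $CN_4^2$. In its complement, (\ref{decay}) gives $r|\partial Z^bu_j|\leq CX\jb t^{-1/2}$. By Hardy's inequality, the contribution there is at most
\[
CX\jb t^{-1/2}\|r^{-1}\jb{c_kt-r}\partial Z^du_k\|\leq C\jb t^{-1/2}X^2.
\]
This proves (\ref{XN}). As long as $X\leq A_0\ve$, with $\ve$ small, (\ref{source}) and (\ref{XN}) give $X\leq CN_4\leq C\ve(1+t)^{CA_0\ve}$. We choose $A_0$ large and then $\theta$ small, and conclude by continuity.
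\end{proof}

Let $\cE:=\{t\geq1,\ r\geq t/(2\Lambda)\}$, and define
\[
V_i^a:=\tfrac12(\partial_t-c_i\partial_r)(rZ^au_i)\quad(|a|\leq1),\qquad V_i:=V_i^0.
\]

\begin{proposition}\label{rays}
In $\cE$ we have, for $|a|\leq1$,
\begin{align}
&|r(Z^au_i)'-\hat\omega V_i^a|\leq CXt^{-1/2},\label{V1}\\
&|V_i^a|\leq CX\jb{c_it-r}^{-1/2},\quad|\partial_rV_i|\leq CX,\quad|V_i|\leq CN_3(u_i),\label{V2}\\
&(\partial_t+c_i\partial_r)V_i=\frac1r\sum_{j,k}q_i^{jk}V_jV_k+O\bigl(t^{-3/2}(X+X^2)\bigr).\label{ray0}
\end{align}
For $|a|=1$ we also have
\begin{equation}\label{ray1}
(\partial_t+c_i\partial_r)V_i^a=\frac2r\sum_{j,k}q_i^{jk}V_jV_k^a+O(t^{-1}|V|^2)+\rho_i^a,
\end{equation}
where $\|\rho_i^a\|_{L^4_\omega}\leq Ct^{-3/2}(X+X^2)$.
\end{proposition}
\begin{proof}
Put $v=Z^au_i$ and $c=c_i$. By (\ref{sob}), $|Z^du_i|\leq Cr^{-1/2}N_{|d|+2}(u_i)$ for $|d|\leq2$. For $r\leq2\Lambda t$, the identity
\[
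t(c\nabla+\omega\partial_t)=\omega S+(ct-r)\nabla+r(\nabla-\omega\partial_r)
\]
and (\ref{wsob}) yield $|(c\nabla+\omega\partial_t)v|\leq CXr^{-3/2}$. For $r\geq2\Lambda t$ the same bound follows from (\ref{decay}). Since
\[
v'=\hat\omega\partial_tv+(0,(c\nabla+\omega\partial_t)v),\qquad
V_i^a=r\partial_tv-\tfrac r2(\partial_t+c\partial_r)v-\tfrac c2v,
\]
we obtain (\ref{V1}). The bounds (\ref{V2}) follow from the definition of $V_i^a$, (\ref{sob}) and (\ref{decay}). Finally,
\[
(\partial_t+c\partial_r)V_i^a=\frac r2\Box_cv+\frac{c^2}{2r}\Delta_\omega v,
\]
and $\|\Delta_\omega v\|_{L^4_\omega}\leq CXr^{-1/2}$. When $a=0$, this bound holds pointwise. We insert (\ref{V1}) into (\ref{comm}) and use $r|R_i^a|\leq Ct^{-2}X^3\leq Ct^{-3/2}X^2$. This gives (\ref{ray0}) and (\ref{ray1}).
\end{proof}

By a {\it ray of speed $c_i$} we mean a line $t\mapsto(t,(c_it+\sigma)\omega)$. Let $T_0\geq1$. Followed backwards from a point of $\cE\cap\{t\geq T_0\}$, such a ray stays in this set until it meets $t=T_0$ or $r=t/(2\Lambda)$. We call that point its {\it foot}. The values of $t$ and $r$ at the foot do not depend on $\omega$. By (\ref{V2}),
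\begin{equation}\label{foot}
|V_i^a|\leq CX(T_0)\quad\text{or}\quad|V_i^a|\leq CX(t)t^{-1/2}\quad\text{at the foot.}
\end{equation}

\section{$L^2$ space-time estimates near cones}\label{sec4}
Let $D=-\ii\nabla$, $\hat D=D/|D|$ and
\[
\Sigma_c=\Sigma_c(t):=\{x:|r-ct|\leq t^{1/4}\},\quad c\geq0.
\]

\begin{proposition}\label{cone}
Let $c\in[\Lambda^{-1},\Lambda]$ and $\phi(t)=e^{-\ii ct|D|}\phi_0$ with $\|\phi_0\|\leq1$. Let $T$ be sufficiently large in terms of $\Lambda$.

{\rm (i)} If $0\leq c'\leq\Lambda$ and $|c-c'|\geq T^{-1/32}$, then
\[
\int_T^{2T}\|\phi(t)\|_{L^2(\Sigma_{c'})}^2\,dt\leq CT^{1-1/64}.
\]

{\rm (ii)} If $p$ is a function on $S^2$ with $\|p\|_{\rm Lip}\leq1$, then
\[
\int_T^{2T}\|(p(\hat D)-p(\omega))\phi(t)\|_{L^2(\Sigma_c)}^2\,dt\leq CT^{1-1/64}.
\]
\end{proposition}
\begin{proof}
The trace inequality $\int_{|x|=r}|v|^2dS\leq2\|v\|\|\nabla v\|$ shows that the frequencies $|\xi|\leq T^{-1/2}$ contribute at most $CT^{3/4}$ to either integral. We set $\nu=T^{-1/16}$ and assume from now on that the spectrum of $\phi_0$ lies in $|\xi|\geq\nu^8$.

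In case (i) put $p=1$, and in case (ii) put $c'=c$. Choose $\psi\in C_0^\infty((-2,2))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-1,1]$. Let
\[
\alpha=\psi\Bigl(\frac{r-c't}{\nu T}\Bigr),\qquad
\beta=0\ \text{ in case (i)},\qquad\beta=\alpha p(\omega)\ \text{ in case (ii)}.
\]
It suffices to estimate $\|\alpha p(\hat D)\phi-\beta\phi\|$. For $T\leq t\leq2T$, the functions $\alpha$ and $\beta$ are supported in $r\leq CT$, and their Lipschitz constants in $x$ are at most $C/(\nu T)$.

Fix a Schwartz function of integral one with spectrum in the unit ball. Let a tilde denote convolution with its $L^1$-normalized dilate at the scale $\nu^2T=\nu^{-14}$. Then $\tilde\alpha$ has spectrum in $|\zeta|\leq\nu^{14}$, and
\begin{equation}\label{moll}
\|\alpha-\tilde\alpha\|_{L^\infty}\leq C\nu,\qquad
\int|\zeta||{\mathcal F}\tilde\alpha(\zeta)|\,d\zeta\leq C\nu^{21}\|\nabla\alpha\|\leq\frac C{\nu^4T},
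\end{equation}
where ${\mathcal F}$ is the Fourier transform in $x$. The same holds for $\beta$.

Take a maximal $\nu^5$-separated set $\{\omega_l\}$ in $S^2$. Decompose $\phi=\sum_l\phi_l$ orthogonally, according to the point $\omega_l$ nearest to $\xi/|\xi|$. Then $\|p(\hat D)\phi-\sum_lp(\omega_l)\phi_l\|\leq\nu^5$. Put $\alpha_l=p(\omega_l)\alpha-\beta$. The spectrum of $\tilde\alpha_l\phi_l$ lies in the cone $|\xi/|\xi|-\omega_l|\leq3\nu^5$, and these cones have bounded overlap. We first replace $\alpha,\beta$ by $\tilde\alpha,\tilde\beta$, and then decompose $\phi$, to get
\begin{equation}\label{orth}
\|\alpha p(\hat D)\phi-\beta\phi\|^2\leq C\sum_l\|\tilde\alpha_l\phi_l\|^2+C\nu^2.
\end{equation}

On the convex cone $|\xi/|\xi|-\omega_l|\leq\nu^5$, the function $|\xi|-\omega_l\cdot\xi$ has Lipschitz constant at most $\nu^5$. Extend it to a real function $\varphi_l$ on $\R^3$ with the same constant. Then
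\[
\phi_l(t,\cdot+ct\omega_l)=e^{-\ii ct\varphi_l(D)}\phi_l(0),
\]
and the commutator of $e^{-\ii ct\varphi_l(D)}$ with $e^{\ii x\cdot\zeta}$ has norm at most $ct\nu^5|\zeta|$. By (\ref{moll}), its commutator with any translate of $\tilde\alpha_l$ has norm at most $C\nu$. Hence
\[
\|\tilde\alpha_l\phi_l(t)\|\leq\|\alpha_l(t,\cdot+ct\omega_l)\phi_l(0)\|+C\nu\|\phi_l(0)\|.
\]
In view of (\ref{orth}), it remains to show that
\begin{equation}\label{xray}
\int_T^{2T}|\alpha_l(t,y(t))|^2dt\leq C\nu^{1/4}T,\qquad y(t):=x+ct\omega_l,
\end{equation}
uniformly in $x$ and $l$.

In case (i), the integrand vanishes unless $\bigl||y(t)|^2-c'^2t^2\bigr|\leq C\nu T^2$. The quadratic polynomial here has leading coefficient $c^2-c'^2$, of absolute value at least $\nu^{1/2}/\Lambda$. So these times form a set of measure at most $C\nu^{1/4}T$.

In case (ii), the function $z(t)=ct-|y(t)|$ satisfies $\dot z=\frac c2\bigl|\omega_l-y/|y|\bigr|^2\geq0$. The integrand is at most $C\dot z$ when $|z|\leq2\nu T$, and it vanishes otherwise. So the integral is at most $C\nu T$. This proves (\ref{xray}).
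\end{proof}

We apply this to a solution satisfying
\begin{equation}\label{boot}
X(t)\leq t^\delta\quad\text{on }J=[T_0,T_1],\qquad\delta:=10^{-3},
\end{equation}
where $T_0$ is large. Constants will not depend on $J$. Call a function $\rho(t)$ {\it negligible} if $\int_{J\cap[T,2T]}|\rho|\,dt\leq CT^{-\delta}$ for all $T\in J$. Dyadic summation then gives
\begin{equation}\label{negl}
\int_T^{T_1}|\rho|\,dt\leq CT^{-\delta}.
\end{equation}
Call $\phi\in C(J;L^2)$ an {\it admissible wave of speed $c$} if
\[
\|\phi(t)\|+t\|(\partial_t+\ii c|D|)\phi(t)\|\leq Ct^{2\delta}.
\]
For such $\phi$, the functions
\begin{equation}\label{gain}
t^{3\delta-1}\|\phi\|_{L^2(\Sigma_{c'})}\quad\text{and}\quad t^{3\delta-1}\|(p(\hat D)-p(\omega))\phi\|_{L^2(\Sigma_c)}
\end{equation}
are negligible, provided that $|c-c'|\geq T_0^{-1/32}$ and $\|p\|_{\rm Lip}\leq C$. Indeed, by Proposition \ref{cone}, Duhamel's formula and the inequalities of Minkowski and Schwarz, their integrals over $J\cap[T,2T]$ are at most $CT^{5\delta-1/128}$.

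Set $h_i^a:=(\partial_t-\ii c_i|D|)Z^au_i$ for $|a|\leq3$. Then
\begin{align}\label{half}
&(\partial_t+\ii c_i|D|)h_i^a=\Box_{c_i}Z^au_i,\qquad\|h_i^a\|=\|(Z^au_i)'\|,\\
&(Z^au_i)'=\re(h_i^a,-\hat Dh_i^a)=\hat\omega\,\partial_tZ^au_i+\bigl(0,\re(\omega-\hat D)h_i^a\bigr).\nonumber
\end{align}
By (\ref{source}), $h_i^a$ and $\hat Dh_i^a$ are admissible waves of speed $c_i$.

Define the {\it resonant part} $G_i^a$ of the right-hand side of (\ref{comm}) as follows. Drop $R_i^a$, keep only the indices $j,k$ in the block of $i$, replace each argument $v'$ by $\hat\omega\,\partial_tv$, and multiply by the characteristic function of $\Sigma_{c_i}$.

\begin{lemma}\label{reduce}
Suppose {\rm (\ref{boot})}. Let $|a|\leq3$, and let $\phi$ be an admissible wave of speed $c_i$.

{\rm (i)} The function $\int_{r\leq t/(2\Lambda)}|\Box_{c_i}Z^au_i||\phi|\,dx$ is negligible.

{\rm (ii)} If $T_0\geq\gamma^{-32}$, then $\int_{\R^3}|\Box_{c_i}Z^au_i-G_i^a||\phi|\,dx$ is negligible.
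\end{lemma}
\begin{proof}
The term $R_i^a$ is handled by (\ref{source}). Every other term is bilinear in $(Z^bu_j)'$ and $(Z^du_k)'$, with $|b|\leq1$ and $|d|\leq3$. By (\ref{decay}), the first factor is $O(t^{\delta-1})$ everywhere and $O(t^{\delta-9/8})$ outside $\Sigma_0\cup\Sigma_{c_j}$. So the complement of $\Sigma_0\cup\Sigma_{c_j}$ contributes $O(t^{4\delta-9/8})$. On $\Sigma_0$ we apply (\ref{gain}) to $\phi$ with $c'=0$. Since $\Sigma_{c_j}$ does not meet $r\leq t/(2\Lambda)$, this proves (i).

For (ii), it remains to consider $\Sigma_{c_j}$. If $c_i\ne c_j$, apply (\ref{gain}) to $\phi$ with $c'=c_j$. If $c_k\ne c_j$, apply it to $h_k^d$ and $\hat Dh_k^d$. Suppose now that $c_i=c_j=c_k$. By (\ref{V1}), the first factor differs from $\hat\omega\,\partial_tZ^bu_j$ by $O(t^{\delta-3/2})$. By (\ref{half}) and the second function in (\ref{gain}), replacing the second factor by $\hat\omega\,\partial_tZ^du_k$ also causes a negligible error.
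\end{proof}

\section{Energy estimate}\label{sec5}
We use the quantity
\[
\Theta(t):=\sup_{r\geq t/(2\Lambda)}\Bigl(\|V\|_{L^\infty_\omega}+\sum_{|a|=1}\|V^a\|_{L^4_\omega}\Bigr).
\]
By (\ref{V1}) and the inequality $\|v\|_{L^4(S^2)}^2\leq C\|v\|_{L^2(S^2)}\|v\|_{H^1(S^2)}$,
\begin{equation}\label{product}
\bigl\||\partial Z^bu||\partial Z^du|\bigr\|_{L^2(r\geq t/(2\Lambda))}\leq Ct^{-1}\Theta\,(N_{n-1}N_n)^{1/2}+Ct^{-3/2}X^2
\end{equation}
for $|b|\leq1$, $|d|\leq n-2$ and $n\leq4$.

\subsection{Energy estimate up to the time $e^{\tau/\ve}$}
The following proposition requires no structural assumption.

\begin{proposition}\label{early}
Suppose {\rm (\ref{seq})}, and let $0<\tau<\tau_*$. There is $A$ such that, for small $\ve$ and all $(f,g)\in\cD$, the solution exists and satisfies $X\leq A\ve$ on $[0,e^{\tau/\ve}]$. Moreover,
\begin{equation}\label{conv}
\ve^{-1}V_i(t,r\omega)-Y_i(\ve\log t,r-c_it,\omega)\to0
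\end{equation}
uniformly for $(f,g)\in\cD$ and $(t,r\omega)\in\cE$ with $1/\ve\leq t\leq e^{\tau/\ve}$.
\end{proposition}
\begin{proof}
Let $v$ be the free solution with data $(f,g)$ and speeds $c_i$. Apply Proposition \ref{rays} with $F=0$, for which no restriction on $X$ is needed. It shows that $\frac12(\partial_t-c_i\partial_r)(rv_i)$ converges along each ray at the rate $t^{-1/2}$, to a limit of size $O(\jb\sigma^{-1/2})$. By Friedlander's formula for the radiation field \cite[Section 6.2]{Hor}, this limit is $(4\pi)^{-1}(c_i\partial_\sigma^2{\mathcal R}f_i-\partial_\sigma{\mathcal R}g_i)$. In particular, both terms are $O(\jb\sigma^{-1/2})$ uniformly in the data, so that
\[
|Y(0,\sigma,\omega)|\leq C\jb\sigma^{-1/2}.
\]
This also shows that $\tau_*>0$. By Proposition \ref{almost} and (\ref{source}), we have $N_4(u-\ve v)\leq C\ve^2\log(1/\ve)$ at $t=1/\ve$. The last inequality in (\ref{V2}), applied to $u-\ve v$, now gives (\ref{conv}) at that time.

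Let $A>A_0$ be a constant to be chosen. Let $T_1$ be the largest time not exceeding $e^{\tau/\ve}$ up to which $X\leq A\ve$. We first prove (\ref{conv}) for $t\leq T_1$.

Write $\sigma=r-c_it$. If $|\sigma|\geq L$ and $L$ is large, both terms in (\ref{conv}) are $O(AL^{-1/2})$. It therefore suffices to treat $|\sigma|\leq L$ with $L$ fixed. Put
\[
y_i(s):=\ve^{-1}V_i(t,(c_it+\sigma)\omega),\qquad t=e^{s/\ve}.
\]
By (\ref{V2}), with $C$ depending on $A$ and $L$,
\begin{align*}
|\ve^{-1}V_j(t,(c_it+\sigma)\omega)-y_j(s)|&\leq C\min\{1,|c_i-c_j|t\},\\
|\ve^{-1}V_j(t,(c_it+\sigma)\omega)|&\leq C\jb{(c_i-c_j)t}^{-1/2}.
\end{align*}
The first bound tends to zero for each fixed $s<\tau_{ij}$, and the second for each fixed $s>\tau_{ij}$. Also $t/r\to1/\bar c_i$, and the remainder in (\ref{ray0}) changes $y_i$ by at most $C\int_{1/\ve}^\infty t^{-3/2}dt$. By dominated convergence, $y$ solves the equations (\ref{ode}) up to an error tending uniformly to zero in $L^1(ds)$. Since $y$ and $Y$ are bounded, Gronwall's inequality proves (\ref{conv}) for $t\leq T_1$.

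In the rest of the proof, $C$ may depend on $\tau$ and on the bound for $Y$ on $[0,\tau]$, but not on $A$, while $\ve$ is small in terms of $A$. Let $T_0=e^{\theta/\ve}$. By Proposition \ref{almost} we may assume $T_0<T_1$. By (\ref{conv}), $|V|\leq C\ve$ in $\cE$ for $T_0\leq t\leq T_1$. We integrate (\ref{ray1}) from the feet of the rays and use (\ref{foot}), to find
\[
\Theta(t)\leq C\ve+CA\ve T_0^{-1/2}+C\ve\int_{T_0}^t\Theta(t')\frac{dt'}{t'}.
\]
Hence $\Theta\leq C\ve$. Since (\ref{boot}) holds, Lemma \ref{reduce} (i), (\ref{comm}) and (\ref{product}) give
\[
\frac d{dt}N_4^2\leq\frac{C\ve}tN_4^2+\rho(t)
\]
with $\rho$ negligible. As $T_0^{-\delta}\leq\ve^2$, we get $N_4\leq C\ve$, and then $X\leq C\ve$ by (\ref{XN}). Choosing $A$ larger than this last constant, we conclude that $T_1=e^{\tau/\ve}$.
\end{proof}

\subsection{Energy estimate after the waves have separated}

\begin{proposition}\label{late}
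Suppose {\rm (W)}, and let $\tau,A>0$. There are $\ve_1,C>0$, independent of the speeds and the data, with the following property. If $\ve\leq\ve_1$, $T_0:=e^{\tau/\ve}\geq\gamma^{-32}$, and the solution exists with $X\leq A\ve$ on $[0,T_0]$, then all the conclusions of Theorem {\rm \ref{thm1}} hold.
\end{proposition}
\begin{proof}
Assume (\ref{boot}) on $J=[T_0,T_1]$. We write $\kappa$ for quantities of the form $CT_1^{C\ve}$, which may change from line to line. Note that $\ve\log T_1\leq\kappa$, and that any fixed negative power of $T_0$ is at most $\ve^2$ for small $\ve$. Fix a block $I$ with speed $c$, and let $V_I=(V_i)_{i\in I}$.

{\it Step 1. The bound for $\Theta$.} On a ray of speed $c$ whose foot has radius $r_0$, use the parameter $s=c^{-1}\log(r/r_0)$. Then $ds=dt/r$ and $s\leq\Lambda\log t$. By (\ref{V2}) and (\ref{ray0}),
\[
\Bigl|\frac{dV_I}{ds}-Q_\omega(V_I)\Bigr|\leq r\bar\rho(t),
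\]
where
\[
\bar\rho(t):=Ct^{2\delta-3/2}+Ct^{2\delta-1}\sum_{j\notin I}\jb{\sigma+(c-c_j)t}^{-1/2}.
\]
For $T\geq T_0$ and every $\sigma$, we have $\int_T^{2T}\bar\rho\,dt\leq CT^{2\delta}(\gamma T)^{-1/2}\leq CT^{2\delta-31/64}$. Thus
\begin{equation}\label{err}
\int_{T_0}^\infty t^{1/4}\bar\rho\,dt\leq CT_0^{-1/5}\leq\ve^2.
\end{equation}
By (\ref{foot}), we can fix $\eta=C\ve$ so that $|V_I|\leq\eta/2$ at all feet. For small $\ve$ we have $e^{K_1\eta s}\leq t^{1/4}$. Lemma \ref{flow} (ii) then shows that
\begin{equation}\label{orbit}
V_I(t,r\omega)\in\cO_\omega(\eta,\Lambda\log T_1),\qquad(t,r\omega)\in\cE,\ t\in J.
\end{equation}
This holds for every block, so $|V|\leq\kappa\ve$.

For $|a|=1$, (\ref{ray1}) now gives
\[
\Bigl\|\frac{dV_I^a}{ds}-dQ_\omega(V_I)V_I^a\Bigr\|_{L^4_\omega}\leq r\bigl(\kappa\ve^2t^{-1}+C\bar\rho(t)\bigr).
\]
Using Duhamel's formula, Lemma \ref{flow} (i), (\ref{foot}) and (\ref{err}), we obtain
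\begin{equation}\label{Theta}
\Theta\leq\kappa\ve\quad\text{on }J.
\end{equation}

{\it Step 2. The bound for $N_4$.} Let $H$ be given by Lemma \ref{flow} (iii) with $s=\Lambda\log T_1$. It does not depend on $t$. For $|a|\leq n-1\leq3$, put $h=(h_i^a)_{i\in I}$, $G=(G_i^a)_{i\in I}$ and
\[
E(t):=\|H^{1/2}(\hat D)h(t)\|^2.
\]
Below, $\rho$ stands for various negligible functions. The operator $H(\hat D)$ commutes with $|D|$, and the components of $\kappa^{-1}H(\hat D)h$ are admissible waves of speed $c$. Moreover, $G$ is real and supported in $\Sigma_c$, and $\|G\|\leq Ct^{2\delta-1}$. Lemma \ref{reduce} (ii) and (\ref{gain}) therefore give
\[
\frac{dE}{dt}=2\re\int G\cdot H(\hat D)h\,dx+\kappa\rho=2\int_{\Sigma_c}G\cdot H(\omega)\re h\,dx+\kappa\rho.
\]
By (\ref{comm}), (\ref{V1}), (\ref{product}) and (\ref{Theta}),
\[
\Bigl\|G-\frac{\lambda_a}r\,dQ_\omega(V_I)\re h\Bigr\|_{L^2(\Sigma_c)}\leq\frac{\kappa\ve}t(N_{n-1}N_n)^{1/2}+Ct^{2\delta-3/2},
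\]
where $N_0:=0$. By (\ref{orbit}), Lemma \ref{flow} (iii) and (\ref{gain}), the term containing $dQ_\omega(V_I)$ contributes at most
\[
\frac{C\ve}t\|H^{1/2}(\omega)h\|_{L^2(\Sigma_c)}^2\leq\frac{C\ve}tE+\kappa\rho.
\]
The coefficient of $E$ here contains no factor $\kappa$. Altogether,
\[
\frac{dE}{dt}\leq\frac{C\ve}tE+\frac{\kappa\ve}tN_{n-1}^{1/2}N_n^{3/2}+\kappa\rho.
\]
Let $\bar N_n=\sup_JN_n$. We apply Gronwall's inequality and (\ref{negl}), and sum over $a$ and the blocks, to get
\[
\bar N_n^2\leq\kappa\bigl(\ve^2+\bar N_{n-1}^{1/2}\bar N_n^{3/2}\bigr).
\]
Hence $\bar N_n\leq\kappa(\ve+\bar N_{n-1})$, and by induction
\begin{equation}\label{final}
N_4(u(T_1))\leq C\ve T_1^{C\ve}.
\end{equation}
For small $\ve$, (\ref{XN}) now yields $X(T_1)\leq T_1^\delta/2$. By continuity, the solution is global and (\ref{boot}) holds for all $T_1$. Then (\ref{final}) gives (\ref{growth}).

{\it Step 3. Components without a resonant part.} Suppose that $q_i^{jk}\equiv0$ for all $j,k$ in the block of $i$. Then $G_i^a=0$ by Lemma \ref{leibniz}. Apply Lemma \ref{reduce} (ii) with $\phi=e^{-\ii c_it|D|}\phi_0$, and take the supremum over $\|\phi_0\|\leq1$. By (\ref{half}) and (\ref{negl}),
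\[
\|e^{\ii c_it'|D|}h_i^a(t')-e^{\ii c_it|D|}h_i^a(t)\|\leq Ct^{-\delta},\quad T_0\leq t\leq t'.
\]
The choice $t=T_0$ gives $N_4(u_i(t'))\leq C\ve$. Letting $t\to\infty$ gives the convergence to a free wave.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $\theta$ and $A_0$ be as in Proposition \ref{almost}. If $\ve_0\leq\theta/32$, then (\ref{size}) implies $e^{\theta/\ve}\geq\gamma^{-32}$ and $\ve\leq\ve_0/\log2$. For small $\ve_0$, Proposition \ref{late} applies with $\tau=\theta$ and $A=A_0$. This proves Theorem \ref{thm1}.

For Theorem \ref{thm2} (i), choose $\tau>0$ larger than $32\tau_{ij}$ for all $i,j$ in different blocks. Then $e^{\tau/\ve}\geq\gamma^{-32}$ for small $\ve$. Proposition \ref{early} provides the remaining hypothesis of Proposition \ref{late}.

For (ii), the inequality $|\partial_\tau Y|\leq C|Y|^2$ and the definition of $\tau_*$ imply that
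\[
\sup_{(f,g)\in\cD}\ \sup_{\sigma,\omega}|Y(\tau,\sigma,\omega)|\geq\frac1{C(\tau_*-\tau)}.
\]
Since $Y(\tau,\sigma,\omega)\to0$ uniformly as $|\sigma|\to\infty$, the supremum may be restricted to a bounded range of $\sigma$. The assertion then follows from (\ref{conv}) and the last inequality in (\ref{V2}). $\hfill\Box$

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}
\subsection{Proof of Theorem \ref{thm3}}
Consider a sequence with $c_0\to1$ and $\ve\log(1/\gamma)\to\ell<\infty$, so that $\tau_{13}=\tau_{23}=\ell$. If $\ell<\tau_0$, then $Y$ is uniformly bounded on $[0,\ell]$. Afterwards it follows the flows of the separate blocks. Hence $\tau_*=\infty$ by Remark \ref{examples} and Lemma \ref{flow} (i), and the solutions are global for small $\ve$ by Theorem \ref{thm2} (i). Since the sequence was arbitrary, the lower bound follows.

Now suppose (\ref{coercive}) and $\ell>\tau_0$, so that $\tau_*=\tau_0$. It suffices to show that the solutions with data in $\cD$ cannot all be global along such a sequence. Assume that they are. We shall use the test function method (see, e.g., \cite{Zhang}) twice.

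{\it Step 1. Choice of the data.} The inequality (\ref{coercive}) passes to the quadratic parts. Hence $U:=\mu_2Y_2+\mu_3Y_3$ satisfies
\[
\partial_\tau U\geq\tfrac12(Y_2^2+Y_3^2),\quad0\leq\tau<\tau_0.
\]
If $U$ were uniformly bounded above, then so would be $\int_0^{\tau_0}(Y_2^2+Y_3^2)\,d\tau$. Since $q_1^{11}\equiv0$, Gronwall's inequality would bound $Y_1$, and the equations would then bound $Y_2$ and $Y_3$. This contradicts the definition of $\tau_0$.

Given $M>0$, we can therefore choose $(f,g)\in\cD$, $\tau_1\in(0,\tau_0)$ and $\phi\in C_0^\infty(\R\times S^2)$ such that
\begin{equation}\label{large}
\phi\geq0,\qquad\iint\phi\,d\sigma d\omega=1,\qquad\iint U(\tau_1)\phi\,d\sigma d\omega\geq M.
\end{equation}
Take $R$ such that the data are supported in $|x|\leq R-1$ and $\phi$ in $|\sigma|\leq R$. Fix $\tau_2\in(\tau_0,\ell)$, independent of $M$, and put $r_1=e^{\tau_1/\ve}$ and $r_2=e^{\tau_2/\ve}$. Then $\gamma r_2+r_1^{-1}=o(\ve)$.

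For $r_1/2\leq r\leq2r_2$ and $|\sigma|\leq R+1$, define
\[
w_i(r,\sigma,\omega):=ru_i(r-\sigma,r\omega),\qquad w=(w_2,w_3).
\]
For small $\ve$, $w$ vanishes when $\sigma\geq R$, by the finite speed of propagation. We have $\partial_\sigma w_i=-r\partial_tu_i$, and in the new variables (\ref{coercive}) reads
\begin{equation}\label{ineq}
\frac{|\partial_\sigma w|^2}r\leq\sum_{i=2,3}\mu_i\Bigl\{(1-c_i^2)\partial_\sigma^2-c_i^2\bigl(2\partial_r\partial_\sigma+\partial_r^2+r^{-2}\Delta_\omega\bigr)\Bigr\}w_i.
\end{equation}
Integrals without an indicated measure are taken with respect to $dr\,d\sigma\,d\omega$.

{\it Step 2. A rough bound.} Let $\Psi=\chi(r)^4\psi(\sigma)^4$. Here $\psi$ is smooth and nondecreasing, with $\psi=0$ for $\sigma\leq-R-1$ and $\psi=1$ for $\sigma\geq-R$. The function $\chi\in C_0^\infty((r_1/2,2r_2))$ equals $1$ on $[r_1,r_2]$ and satisfies $|\chi^{(n)}|\leq Cr^{-n}$ for $n\leq2$.

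Multiply (\ref{ineq}) by $\Psi$ and integrate. The term with $\Delta_\omega$ disappears. After integration by parts, the others become integrals of $\mu_i\partial_\sigma w_i$ against
\[
(c_i^2-1)\partial_\sigma\Psi+2c_i^2\partial_r\Psi+c_i^2\int_{-\infty}^\sigma\partial_r^2\Psi\,d\sigma'.
\]
For $\sigma\leq R$, this function is bounded by $C_R(\gamma+r^{-1}{\bf 1}_{r\notin[r_1,r_2]})\Psi^{1/2}$. The Schwarz inequality gives $\int r^{-1}|\partial_\sigma w|^2\Psi\leq C_R(1+\gamma^2r_2^2)$. Since $w=0$ at $\sigma=R$, it follows that
\begin{equation}\label{rough}
\int_{r_1\leq r\leq r_2,\ |\sigma|\leq R}r^{-1}|w|^2\leq C_R.
\end{equation}

{\it Step 3. A localized bound.} Fix a smooth function $\vartheta_0$, independent of $M$, which equals $1$ on $(-\infty,\tau_0]$ and vanishes on $[\tau_2,\infty)$. Put $\vartheta(r)=\vartheta_0(\ve\log r)^2$. Multiply (\ref{ineq}) by $\vartheta\phi$ and integrate over $r_1\leq r\leq r_2$. In the terms with $\partial_\sigma^2$, $\partial_r^2$ and $\Delta_\omega$, move both derivatives onto $\vartheta\phi$. By (\ref{rough}), the resulting volume integrals are bounded by
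\[
C_\phi\int_{r_1\leq r\leq r_2,\ |\sigma|\leq R}(\gamma+r^{-2})|w|\leq C_{\phi,R}(\gamma r_2+r_1^{-1})=o(\ve).
\]
In the mixed term, integrate by parts in $r$. We obtain
\[
\int\frac{|\partial_\sigma w|^2}r\vartheta\phi+{\mathcal B}\leq2\sum_{i=2,3}\mu_ic_i^2\int(\partial_\sigma w_i)\vartheta'\phi+o(\ve),
\]
with the boundary term
\[
{\mathcal B}:=-\sum_{i=2,3}\mu_ic_i^2\iint(2\partial_\sigma w_i+\partial_rw_i)\big|_{r=r_1}\phi\,d\sigma d\omega.
\]
Since $\int r(\vartheta')^2\vartheta^{-1}dr\leq4\ve\int(\vartheta_0')^2d\tau$, Young's inequality gives ${\mathcal B}\leq C_*\ve+o(\ve)$, where $C_*$ is independent of $M$.

On the other hand, in the original variables
\[
-(2\partial_\sigma+\partial_r)w_i=(\partial_t-\partial_r)(ru_i)=2V_i+(c_i-1)\partial_r(ru_i).
\]
At $r=r_1$ and $t=r_1-\sigma$, we have $\ve\log t\to\tau_1$ and $r-c_it\to\sigma$. Proposition \ref{early} shows that the last expression is $2\ve Y_i(\tau_1,\sigma,\omega)+o(\ve)$. By (\ref{large}), ${\mathcal B}\geq2M\ve+o(\ve)$. Taking $M>C_*/2$, we reach a contradiction. $\hfill\Box$

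\subsection{Proof of Theorem \ref{thm4}}
By Theorem \ref{thm1} and Remark \ref{examples}, (a) implies (b), and (b) clearly implies (c). Assume (c). A continuity argument based on (\ref{XN}), starting from $X\leq\ve^{1/2}\jb t^{1/2}$, gives $X\leq C\ve\jb t^{1/6}$. By (\ref{V2}), we also have $|V_2|+|V_3|\leq C\ve$ in $\cE$.

Apply Proposition \ref{early} with fixed speeds and a single pair of data. Then $\tau_{13}=\tau_{23}=0$, so (\ref{ode}) splits into the two blocks. The components $Y_2$ and $Y_3$ are bounded on $[0,\tau_*)$.

We claim that $\tau_*=\infty$. Suppose not. Since $Y(0)$ has compact support, the solution blows up at $\tau_*$ for some $(\sigma,\omega)$. As $Y_2$ is bounded, $q:=q_1^{11}(\omega)$ is nonzero and $qY_1\to+\infty$ there. Along the corresponding ray, (\ref{ray0}) shows that $z=qV_1/\ve$ satisfies
\[
r\frac{dz}{dt}\geq\ve\bigl(z^2-C|z|-C\bigr)-Ct^{-1/6}.
\]
By (\ref{conv}), $z(e^{\tau/\ve})$ is as large as we wish if $\tau$ is close to $\tau_*$ and $\ve$ is small. From then on $r\,dz/dt\geq\ve z^2/2$, so $z$ blows up in finite time. This contradicts (c) and proves the claim.

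The norm of $r\partial_tu_2$ in $H^2([t+1,t+2]\times S^2)$ is at most $CN_3(u_2)$. By Sobolev's embedding, (\ref{V1}) and (\ref{conv}), the functions $Y_2(\tau,\cdot,\omega)$, $\tau>0$, are uniformly bounded and equicontinuous on $[1,2]$. For $f=0$ and radial $g$, we have $Y(0,\sigma,\omega)=\frac12\sigma g(|\sigma|)$. So any smooth curve on $[1,2]$ occurs as an initial value, up to a positive factor which is removed by scaling. In particular, the scalar equation for $Y_3$ has global solutions for data of both signs, whence $q_3^{33}\equiv0$.

Fix $\omega$, and let $Q$ and $\Phi_\tau$ belong to the block $\{1,2\}$. We have shown that the flow is defined for all $\tau\geq0$. We have also shown that, for each smooth curve $y(\sigma)$, the functions $\sigma\mapsto(\Phi_\tau(y(\sigma)))_2$ are uniformly bounded and equicontinuous on $[1,2]$.

The cubic form $\det(y,Q(y))$ has a real zero $y_*\ne0$, and so $Q(y_*)=\lambda y_*$. Since the solutions starting at $\pm y_*$ are global, $\lambda=0$. Hence $Q(y)=l(y)Ay$, where $A$ is a matrix and $l$ is a nonzero linear form with $l(y_*)=0$. We show that the second row of $A$ vanishes.

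Suppose first that $l(Ay_*)=0$. Then $l(Ay)=\lambda'l(y)$ for some $\lambda'$, and $\partial_\tau l(Y)=\lambda'l(Y)^2$. Global existence forces $\lambda'=0$. Thus $A$ has rank at most one, and
\[
\Phi_\tau(y)=y+\Bigl(\int_0^{\tau l(y)}e^{s\operatorname{tr}A}ds\Bigr)Ay.
\]
The integral is unbounded in $\tau$ for all $y$ in one of the half-planes $\pm l(y)>0$. So $(Ay)_2=0$ on that half-plane, and hence everywhere.

Suppose next that $l(Ay_*)\ne0$. Changing the sign of $y_*$ if necessary, we may assume that this number is positive. Put $y(\sigma)=e^{(\sigma-1)A}y_*$. Then $l(y(\sigma))>0$ on some interval $(1,\sigma_1]$ with $\sigma_1\leq2$. The flow fixes $y(1)$, and for $1<\sigma'<\sigma\leq\sigma_1$ it carries $y(\sigma')$ to $y(\sigma)$ in finite time. Letting $\sigma'\to1$ and using the equicontinuity, we find $y_2(\sigma)=y_2(1)$. Therefore $(Ay_*)_2=(A^2y_*)_2=0$. Since $y_*$ and $Ay_*$ span $\R^2$, the second row of $A$ vanishes in this case too.

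It follows that $q_2^{11}=q_2^{12}=q_2^{22}=0$ at $\omega$. On the invariant line $Y_2=0$ we have $\partial_\tau Y_1=q_1^{11}Y_1^2$, and so $q_1^{11}(\omega)=0$. As $\omega$ was arbitrary, (\ref{H}) holds. $\hfill\Box$

\end{document}
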